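\documentclass[10pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem*{theorem}{Theorem}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bphi}{\boldsymbol{\phi}}
\newcommand{\cA}{\tilde{\mathcal{A}}}
\newcommand{\cF}{\tilde{\mathbf{F}}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\IN}{\mathbb{I}^{N}}
\newcommand{\iprod}[1]{\left\langle #1\right\rangle}
\newcommand{\inorm}[1]{\left\| #1\right\|}
\newcommand{\jump}[1]{\llbracket #1\rrbracket}
\newcommand{\avg}[1]{\{\!\!\{#1\}\!\!\}}
\newcommand{\sumI}{\sum_{\substack{\mathrm{interior}\\ \mathrm{faces}}}}
\newcommand{\sumB}{\sum_{\substack{\mathrm{boundary}\\ \mathrm{faces}}}}

\title{A Short Proof of the Stability of Overintegrated Discontinuous Galerkin Spectral Element Methods}
\author{Claude}
\date{Autonomous unpublished manuscript}

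\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Kopriva's theorem that overintegration of both the volume and the surface terms stabilizes discontinuous Galerkin spectral element approximations of linear symmetric hyperbolic systems with variable coefficients on curved hexahedra. The proof applies the quadrature directly to the divergence of the energy flux, and needs no strong form, splitting or interpolation of the flux. For solutions of degree $N$ and coefficients of degree $r$, it requires $M+1$ Gauss-Lobatto points per direction with $M\ge N+r/2$, where the original argument requires $M\ge N+r$. The new condition is sharp for $N\ge2$ and $r\ge3$. The estimates for the standard and the volume only overintegrated methods follow from the same identity, and an example shows that the latter can create energy even when the coefficients are constant.
\end{abstract}

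\section{Introduction}

A nodal discontinuous Galerkin (DG) spectral element method of degree $N$ normally uses one set of $N+1$ points per direction both to represent the solution and to evaluate integrals. Variable coefficients and curved elements raise the degree of the integrands, and the resulting quadrature errors can feed energy into the solution. Kirby and Karniadakis \cite{KK} proposed to control these errors with additional quadrature points in the volume, a practice now known as overintegration. Computations by Mengaldo \textit{et al.} \cite{Mengaldo} indicated that it is more robust to add points on the faces as well. For continuous spectral elements, Malm \textit{et al.} \cite{Malm} traced the benefit of overintegration to the recovery of skew-symmetry. Its limitations in coefficient weighted norms, which we do not consider, are studied in one dimension in \cite{Manzanero}.

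Kopriva \cite{Kopriva} proved that the DG method is energy stable for linear symmetric systems in three dimensions when both the volume and the faces are overintegrated. His proof, the only one that we know for this scheme, passes to a strong form by summation by parts, raises the quadrature order until the flux equals its interpolant, splits the volume term, and sums by parts a second time. It then quotes separate identities for the interior faces and the physical boundary. Because of the interpolation step, it asks for more points than exact integration of the volume term would. The standard and the volume only overintegrated methods are treated there by further calculations.

Here we derive one energy identity for all choices of the quadratures, from one pointwise formula in the volume and one on the faces. It has a single error term, which vanishes by a count of degrees when the method is fully overintegrated. This gives the theorem of \cite{Kopriva} with fewer quadrature points and an explicit growth rate, and the other two estimates of \cite{Kopriva} as special cases. The ingredients are classical. Writing the volume term as the divergence of an energy flux is the device behind the cell entropy inequality of Jiang and Shu \cite{JS} for exactly integrated DG methods. The face formula is the completion of the square used at physical boundaries in \cite{Calculus}, which we use on every face. The reduction to lines of nodes is the argument behind summation by parts on tensor product grids \cite{KG}, \cite[Lemma B.2]{MZ}. We prove each of these below, and take from the literature only textbook properties of the one dimensional Gauss-Lobatto rule.

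\section{The Symmetric Hyperbolic Problem}

On a bounded domain $\Omega\subset\mathbb{R}^3$, consider the system
\begin{equation}
\bu_t+\nabla\cdot\big(\vec A\,\bu\big)=0,
\label{eq:pde}
\end{equation}
where $\vec A=(A_1,A_2,A_3)$ consists of smooth, real symmetric matrices that depend on position. For any symmetric matrix $B$ we put $|B|=(B^2)^{1/2}$ and $B^\pm=\frac12(B\pm|B|)$. The matrices $B^+$ and $|B^-|=-B^-$ are positive semidefinite, their sum is $|B|$, and they are exchanged when $B$ is replaced by $-B$.

Let $A_n=\vec A\cdot\hat n$, with $\hat n$ the outward normal. An external state $\bg$ is imposed on the incoming characteristics by $A_n^-(\bu-\bg)=0$. Multiplying \eqref{eq:pde} by $2\bu^T$ gives the local energy balance
\begin{equation}
\big(\bu^T\bu\big)_t+\nabla\cdot\big(\bu^T\vec A\,\bu\big)=-\bu^T\big(\nabla\cdot\vec A\big)\bu ,
\label{eq:local}
\end{equation}
so that, with $2\gamma=\sup_\Omega\|\nabla\cdot\vec A\|_2$, the $L^2$ norm of a smooth solution satisfies
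\begin{equation}
\frac{d}{dt}\inorm{\bu}^2+\int_{\partial\Omega}\bu^TA_n^+\bu\,dS
\le\int_{\partial\Omega}\bg^T|A_n^-|\bg\,dS+2\gamma\inorm{\bu}^2 .
\label{eq:continuous}
\end{equation}
As in \cite{Kopriva}, stability means that the approximation obeys the discrete counterpart of \eqref{eq:continuous}. In particular, its energy must not increase when $\bg=0$ and the coefficients are divergence free.

\section{DG Spectral Element Approximations on Curved Elements}

The setting is that of \cite{Kopriva}. The mesh consists of hexahedra $e^k$, each the image of $E=[-1,1]^3$ with coordinates $(\xi,\eta,\zeta)$. It is conforming, so the two parametrizations of a shared face agree up to a symmetry of the square. From now on $\nabla$ and $\hat n$ refer to $E$, and we omit the element index from local quantities. We write $\PP^N$ for the polynomials of degree at most $N\ge1$ in each variable, and $\IN$ for interpolation into $\PP^N$ at the Gauss-Lobatto nodes.

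The geometry and the coefficients enter through an approximate Jacobian $J$ and approximate contravariant coefficient matrices $\cA=(\cA^1,\cA^2,\cA^3)$, all independent of time. We assume that
\begin{itemize}
\item[(A1)] $J>0$ at the interpolation nodes;
\item[(A2)] each $\cA^i$ is symmetric, with entries in $\PP^r$;
\item[(A3)] the normal coefficient is continuous, that is, the matrices $B=\cA\cdot\hat n$ of two neighboring elements are negatives of each other on their common face.
\end{itemize}
The two choices in \cite{Kopriva} are $\cA^i=\IN(J\vec a^{\,i})\cdot\IN(\vec A)$, where $J\vec a^{\,i}$ are the volume weighted contravariant basis vectors, and the interpolant of that product. They have $r=2N$ and $r=N$, respectively.

Let $P_K$ be the Legendre polynomial of degree $K$, and let $\int_K$ denote the Gauss-Lobatto rule with $K+1$ points on $[-1,1]$. The rule is symmetric, has positive weights, is exact up to degree $2K-1$, and satisfies \cite[Ch.~2]{CHQZ}
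\begin{equation}
\int_K P_K^2\,d\xi=\frac2K>\frac{2}{2K+1}=\int_{-1}^1P_K^2\,d\xi .
\label{eq:topmode}
\end{equation}
Its tensor products on $E$, on a face $f$ and on all six faces are written $\int_{E,K}$, $\int_{f,K}$ and $\int_{\partial E,K}$. We set $\iprod{\bU,\bphi}_K=\int_{E,K}\bU^T\bphi$, with a sum over the three directions when the arguments are space vectors. By exactness, the tensor products of $P_0,\dots,P_N$ are orthogonal in $\iprod{\cdot,\cdot}_M$ for every $M\ge N$, and by \eqref{eq:topmode} their norms are largest when $M=N$. Hence
\begin{equation}
\iprod{\bU,\bU}_M\le\iprod{\bU,\bU}_N\qquad\text{for }\bU\in\PP^N,\ M\ge N .
\label{eq:norms}
\end{equation}

On each element the approximate solution is $\bU\in\PP^N$ and its flux is $\cF=\cA\bU$. On a face, let $\bV$ be the outside state, which is the neighbor's solution or, on the physical boundary, $\bg$. The jump, the average and the upwind numerical flux are
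\[
\jump{\bU}=\bV-\bU,\qquad \avg{\bU}=\tfrac12(\bU+\bV),\qquad \cF^*=B^+\bU+B^-\bV .
\]
With quadratures of order $L\ge N$ on the faces and $M\ge N$ in the volume, the method is
\begin{equation}
[W]\quad\iprod{J\bU_t,\bphi}_N+\int_{\partial E,L}\bphi^T\cF^*\,dS-\big\langle\cF,\nabla\bphi\big\rangle_M=0
\qquad\forall\,\bphi\in\PP^N .
\label{eq:W}
\end{equation}
Each flux is sampled only at the nodes of its own quadrature, so replacing it by its interpolant at those nodes does not change the method. The discrete energy is $\inorm{\bU}_N^2=\sum_k\iprod{J\bU,\bU}_N$.

\section{Stability Analysis}

Following \eqref{eq:local}, we work with the energy flux
\[
\vec Q=\bU^T\cA\,\bU\in\PP^{2N+r}.
\]
By the ordinary product rule and the symmetry of $\cA$, at every point of $E$,
\begin{equation}
2\,\cF^T\cdot\nabla\bU=\nabla\cdot\vec Q-\bU^T\big(\nabla\cdot\cA\big)\bU .
\label{eq:volume}
\end{equation}
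At every point of a face, completing the square gives
\begin{equation}
\begin{split}
2\,\bU^T\cF^*-\vec Q\cdot\hat n&=\bU^T|B|\bU-2\,\bU^T|B^-|\bV\\
&=\bU^TB^+\bU-\bV^T|B^-|\bV+\jump{\bU}^T|B^-|\jump{\bU}.
\end{split}
\label{eq:face}
\end{equation}
Seen from the other side of an interior face, $\bU$ and $\bV$ are exchanged, and by (A3) so are $B^+$ and $|B^-|$. When the two sides are added, the first two terms in the last line therefore cancel and leave $\jump{\bU}^T|B|\jump{\bU}$.

Now take $\bphi=2\bU$ in \eqref{eq:W}, substitute \eqref{eq:volume} and \eqref{eq:face}, and sum over the elements. The result is the identity
\begin{equation}
\frac{d}{dt}\inorm{\bU}_N^2+D_L=G_L-\sum_k\big\langle\bU,(\nabla\cdot\cA)\bU\big\rangle_M+\sum_kR_{L,M}(\vec Q),
\label{eq:identity}
\end{equation}
in which the dissipation, the boundary input and the quadrature defect are
\begin{align*}
D_L&=\sumI\int_{f,L}\jump{\bU}^T|B|\jump{\bU}\,dS
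+\sumB\int_{f,L}\Big\{\bU^TB^+\bU+(\bU-\bg)^T|B^-|(\bU-\bg)\Big\}dS,\\
G_L&=\sumB\int_{f,L}\bg^T|B^-|\bg\,dS,\qquad\qquad
R_{L,M}(\vec Q)=\int_{E,M}\nabla\cdot\vec Q-\int_{\partial E,L}\vec Q\cdot\hat n\,dS .
\end{align*}
Both $D_L$ and $G_L$ are nonnegative because the weights are positive. By \eqref{eq:norms}, the divergence term satisfies
\begin{equation}
\Big|\sum_k\big\langle\bU,(\nabla\cdot\cA)\bU\big\rangle_M\Big|\le2\hat\gamma\inorm{\bU}_N^2,
\qquad 2\hat\gamma=\max_k\frac{\max_E\|\nabla\cdot\cA\|_2}{\min J},
\label{eq:gamma}
\end{equation}
where the minimum is over the interpolation nodes of the element.

Only the defect remains, and for it we have
\begin{equation}
R_{M,M}(\vec W)=0\qquad\text{for every vector field }\vec W\in\PP^{2M}.
\label{eq:gauss}
\end{equation}
Indeed, $\partial_\xi W^1$ has degree at most $2M-1$ in $\xi$, so for each fixed $(\eta,\zeta)$,
\[
\int_M\partial_\xi W^1\,d\xi=W^1(1,\eta,\zeta)-W^1(-1,\eta,\zeta).
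\]
Applying the quadrature in $\eta$ and $\zeta$ to both sides turns the left into $\int_{E,M}\partial_\xi W^1$ and the right into the quadrature of $\vec W\cdot\hat n$ over the faces $\xi=\pm1$. No exactness in $\eta$ or $\zeta$ is needed. Adding the three directions proves \eqref{eq:gauss}.

The three approximations of \cite{Kopriva} can now be read off from \eqref{eq:identity}. The main result, in Sec.~\ref{sec:full}, does not depend on the other two.

\subsection{Standard Approximation: $L=M=N$}

The field $\bU^T\IN(\cF)$ lies in $\PP^{2N}$, so by \eqref{eq:gauss} we may subtract it from $\vec Q$ without changing the defect. Since $\cF-\IN(\cF)$ is zero at all of the nodes,
\begin{equation}
R_{N,N}(\vec Q)=R_{N,N}\Big(\bU^T\big(\cF-\IN(\cF)\big)\Big)
=\iprod{\cA\cdot\nabla\bU+(\nabla\cdot\cA)\bU-\nabla\cdot\IN(\cF),\,\bU}_N .
\label{eq:productrule}
\end{equation}
This is the product rule error of \cite{Kopriva}. It is a quadratic form on a finite dimensional space, so there is a least $\varepsilon_A\ge0$ for which it is at most $2\varepsilon_A\iprod{J\bU,\bU}_N$ on every element. Then
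\begin{equation}
\frac{d}{dt}\inorm{\bU}_N^2+D_N\le G_N+2(\hat\gamma+\varepsilon_A)\inorm{\bU}_N^2 .
\label{eq:standard}
\end{equation}
Because a single set of nodes is used, $2\hat\gamma$ may here be replaced by the largest nodal value of $\|\nabla\cdot\cA\|_2/J$. If $\cA$ is constant on each element, then $\cF=\IN(\cF)$ and $\varepsilon_A=0$.

\subsection{Full Overintegration: $L=M\ge N+r/2$}
\label{sec:full}

In this case $\vec Q\in\PP^{2N+r}\subset\PP^{2M}$, so the defect in \eqref{eq:identity} is zero by \eqref{eq:gauss}. With \eqref{eq:gamma}, and an integration in time against the factor $e^{-2\hat\gamma t}$, we have proved the following.

\begin{theorem}
Assume (A1)--(A3) and let $L=M\ge N+r/2$. Then every solution of \eqref{eq:W} satisfies
\begin{equation}
\frac{d}{dt}\inorm{\bU}_N^2+D_M\le G_M+2\hat\gamma\inorm{\bU}_N^2 ,
\label{eq:main}
\end{equation}
and hence
\[
\inorm{\bU(T)}_N^2+\int_0^TD_M\,dt\le e^{2\hat\gamma T}\left\{\inorm{\bU(0)}_N^2+\int_0^TG_M\,dt\right\}.
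\]
If $\bg=0$ and $\nabla\cdot\cA=0$, then $\frac{d}{dt}\inorm{\bU}_N^2=-D_M\le0$.
\end{theorem}

In the notation of \cite[Sec.~4.2]{Kopriva}, $D_M-G_M$ is $BI+PBT$, so \eqref{eq:main} is the estimate obtained there, with the norm equivalence constant $C$ in the growth rate equal to one. That proof needs $M\ge2N$ when $r=N$ and $M\ge3N$ when $r=2N$. The theorem needs only $M\ge3N/2$ and $M\ge2N$.

We next show that the condition on $M$ cannot be weakened if $N\ge2$ and $r\ge3$. Suppose that $L=M$ and $N\le M<N+r/2$. Put $m=\min(N,M-1)$ and $s=2(M-m)+1$, so that $s$ is odd and $3\le s\le r$. On the single element $\Omega=E$, with $J=1$ and $g=0$, take the scalar problem and initial state
\[
\cA=\big(-2\eta\,a(\xi),\;-(1-\eta^2)\,a'(\xi),\;0\big),\qquad a(\xi)=\xi^s-\xi,\qquad U=\xi^m(1-\eta).
\]
Then $\cA\in\PP^r$, $\nabla\cdot\cA=0$, and $B=0$ on $\partial E$, so \eqref{eq:identity} reduces to $\frac{d}{dt}\inorm{U}_N^2=\int_{E,M}\nabla\cdot\vec Q$. The component $Q^2$ contributes nothing, since it has degree $4\le2M$ in $\eta$ and vanishes at $\eta=\pm1$. The first component is $Q^1=-2\eta(1-\eta)^2q(\xi)$ with $q=\xi^{2M+1}-\xi^{2m+1}$, and its quadratures in $\eta$ and $\zeta$ are exact. Therefore
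\begin{equation}
\frac{d}{dt}\inorm{U}_N^2\Big|_{t=0}=\frac{16}{3}\int_Mq'\,d\xi>\frac{16}{3}\int_{-1}^1q'\,d\xi=0 .
\label{eq:sharp}
\end{equation}
The inequality follows from \eqref{eq:topmode}, because $q'$ is a positive multiple of $P_M^2$ plus a polynomial of degree at most $2M-1$. The approximation thus gains energy in a problem that conserves it. With $M=N=r\ge3$, the example also shows that $\varepsilon_A$ cannot be dropped from \eqref{eq:standard}.

\subsection{Volume Only Overintegration: $L=N$, $M\ge N+r/2$}

Let $\bg=0$ and $\nabla\cdot\cA=0$. Two strong forms are considered in \cite{Kopriva} alongside $[W]$. One is an algebraic rewriting of $[W]$ and needs no separate analysis. The other is
\[
[S1]\quad\iprod{J\bU_t,\bphi}_N+\int_{\partial E,L}\bphi^T\big(\cF^*-\cF\cdot\hat n\big)dS+\big\langle\nabla\cdot\cF,\bphi\big\rangle_M=0 .
\]
At $\bphi=2\bU$, the left side of $[S1]$ exceeds that of $[W]$ by $2R_{L,M}(\vec Q)$. So $[S1]$ satisfies \eqref{eq:identity} with the sign of the defect reversed. (In particular, the theorem also holds for $[S1]$.) By \eqref{eq:gauss}, the defect is now the difference of two surface quadratures, and
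\begin{equation}
\frac{d}{dt}\inorm{\bU}_N^2=-D_N\pm\mathcal{S},\qquad
\mathcal{S}=\sum_k\left\{\int_{\partial E,M}\vec Q\cdot\hat n\,dS-\int_{\partial E,N}\vec Q\cdot\hat n\,dS\right\},
\label{eq:volumeonly}
\end{equation}
with the upper sign for $[W]$ and the lower sign for $[S1]$.

The two rules agree on $\PP^{2N-1}$, so only modes of $\vec Q\cdot\hat n$ of degree at least $2N$ in some face coordinate contribute to $\mathcal S$. If $M>N+r/2$, the first rule is exact, while the second is the integral of the interpolant. The two sides of an interior face contribute $\bU^TB\bU-\bV^TB\bV=-2\avg{\bU}^TB\jump{\bU}$, so
\begin{equation}
\mathcal{S}=-2\sumI\int_f\big(1-\IN\big)\Big(\avg{\bU}^TB\jump{\bU}\Big)dS+\sumB\int_f\big(1-\IN\big)\big(\bU^TB\bU\big)dS .
\label{eq:surface}
\end{equation}
These are the surface aliasing terms of \cite[Sec.~4.3]{Kopriva}. The factor $2$ is absent from the final formula there, which does not affect its conclusions.

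The aliasing term is linear in the jump and the dissipation is quadratic, and it is illustrated numerically in \cite{Kopriva} that the former can dominate. An exact example exists for all $M>N\ge1$. Take $u_t+u_x=0$ on $[-2,2]\times[-1,1]^2$, cut at $x=0$ into two translates of $E$, with the initial state
\[
U=c\left(1-\frac{|x|}{2}\right)P_N(y),\qquad c=\alpha\ \text{ for }x<0,\qquad c=\beta\ \text{ for }x>0 .
\]
On each boundary face either $U=0$ or $B=0$, so only the interface contributes. By \eqref{eq:topmode} and \eqref{eq:volumeonly},
\begin{equation}
\frac{d}{dt}\inorm{U}_N^2\Big|_{t=0}=-\frac4N(\beta-\alpha)^2\pm\big(\beta^2-\alpha^2\big)\left(\frac4N-\frac{4}{2N+1}\right).
\label{eq:example}
\end{equation}
With $(\alpha,\beta)=(1,2)$ for $[W]$, or $(2,1)$ for $[S1]$, the right side equals $4(N+2)/\big(N(2N+1)\big)>0$. The standard approximation of the same problem has nonincreasing energy, by \eqref{eq:standard}. A related loss of summation by parts under mismatched volume and surface rules is discussed by Chan \cite{Chan}.

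\section{Conclusions}

When $\bg=0$ and $\nabla\cdot\cA=0$, the energy of the approximation \eqref{eq:W} changes only through the upwind dissipation and through the failure of the quadratures to satisfy the divergence theorem for the one field $\vec Q=\bU^T\cA\bU$. With $M\ge N+r/2$ in the two overintegrated cases,
\begin{align*}
&\text{[Standard]}&\frac{d}{dt}\inorm{\bU}_N^2&\le-D_N+2\varepsilon_A\inorm{\bU}_N^2,\\
&\text{[Volume Overintegrated]}&\frac{d}{dt}\inorm{\bU}_N^2&=-D_N\pm\mathcal{S},\\
&\text{[Fully Overintegrated]}&\frac{d}{dt}\inorm{\bU}_N^2&=-D_M\le0 .
\end{align*}
Examples \eqref{eq:sharp} and \eqref{eq:example} show that the energy can increase in the first two cases. They concern the energy inequality, and we make no claim about growth over long times.

Stability in the third case does not require the flux to be interpolated exactly, nor even the volume term to be integrated exactly. It is enough that the volume and the faces use the same one dimensional rule, and that this rule integrates each derivative $\partial Q^i/\partial\xi^i$ exactly in the direction of differentiation. For large $N$, this takes about $(3/4)^3\approx42\%$ of the volume points called for in \cite{Kopriva} when $r=N$, and $(2/3)^3\approx30\%$ when $r=2N$.

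\end{document}
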